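\documentclass[osajnl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spectral correlation of light intensity in a random waveguide beyond the Anderson localization threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the length dependence of the two-frequency intensity correlation function of a localized waveguide, for any number of channels $N$, in the isotropic scattering model. At a fixed dimensionless frequency shift $\Omega$ it is governed by a factor $\exp[\rho(\Omega)L/\xi]$, where $\xi$ is the localization length. We prove that $\rho\simeq 1/2-2\pi^2/\ln^2\Omega$ at small shifts, independently of $N$, and that $\rho\simeq1/(2N\Omega^2)$ at large shifts. The correlation therefore diverges with length even for widely separated frequencies. It also follows that the spectral broadening found numerically near the localization threshold gives way to narrowing in long samples.
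\end{abstract}
\maketitle

The speckle pattern behind a random medium changes as the frequency of the light is tuned. Its memory is measured by the intensity correlation function (ICF)
\begin{equation}
C(\Delta r,\Delta\nu)=\frac{\langle II'\rangle}{\langle I\rangle\langle I'\rangle}-1,
\end{equation}
where $I=I({\bf r},\nu)$ and $I'=I({\bf r}+\Delta{\bf r},\nu+\Delta\nu)$. For diffusive waves, $C$ is the square $|C_E|^2$ of the field correlation function plus a small long-range part \cite{feng,sebbah}. Chang {\it et al.} \cite{chang} simulated waveguides with conductance down to $1.1$. They found that the long-range part exceeds the diffusion prediction, and that its spectrum broadens relative to the diffusion linewidth $\delta\nu\propto L^{-2}$. At $\Delta\nu=0$, nonperturbative results are available for the spatial structure of the ICF \cite{cwilich} and for the conductance moments that fix its size \cite{mirlin}. Less is known at $\Delta\nu\neq0$. The field correlation can be obtained by continuation to imaginary absorption \cite{bbb}, but that method does not reach mixed moments such as $\langle II'\rangle$. In one dimension, the theory of necklace states suggests a bandwidth whose logarithm scales as $-\sqrt L$ \cite{pendry}. Spectral and temporal intensity statistics of localized waves have also been simulated and measured \cite{chen,wang}. In this letter we determine how the ICF at a nonzero frequency shift depends on length in the localized regime. To our knowledge this exponent has not been obtained before, even for one channel.

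We consider a lossless reciprocal waveguide with $N$ channels, described by the Dorokhov--Mello--Pereyra--Kumar model \cite{beenakker}. Lengths are measured in units of $\xi=(N+1)l$, with $l$ the mean free path. The dimensionless shift is $\Omega=2\pi\Delta\nu\,\xi/v_E\ge0$, where $v_E$ is the common velocity of the channels. The right- and left-moving amplitudes obey the Stratonovich equations
\begin{equation}
d\psi_+=i\Omega\psi_+dz+dB\circ\psi_-,\qquad
d\psi_-=-i\Omega\psi_-dz+dB^*\circ\psi_+ .
\label{model}
\end{equation}
The complex symmetric Brownian matrix $B$ is the same at both frequencies, with $\langle dB_{ij}dB^*_{kl}\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})dz$ and $\langle dB_{ij}dB_{kl}\rangle=0$. The detected field is $\chi_{\bf r}^\dagger u_1tu_2\chi_s$. Here $t$ is the transmission matrix, and the unit vectors $\chi_{\bf r},\chi_s$ describe the detector and the source. The independent Haar unitaries $u_1,u_2$ express the usual isotropy assumption and do not depend on frequency. Unprimed quantities refer to zero shift and primed ones to the shift $\Omega$. Throughout, $N$ is fixed, and $c$ denotes positive constants that may depend on it.

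Our results are the following. For every $N$ the limit
\begin{equation}
\rho(\Omega)=\lim_{L\to\infty}L^{-1}\ln[1+C(\Delta r,\Delta\nu)]
\label{rho}
\end{equation}
exists and is independent of $\Delta r$. It equals $1/2$ at $\Omega=0$ and is strictly smaller for every $\Omega>0$. As $\Omega\to0$, uniformly in $L\ge\ln^5(1/\Omega)$,
\begin{equation}
\ln\frac{1+C(\Delta r,\Delta\nu)}{1+C(\Delta r,0)}=-\left[2\pi^2+o(1)\right]\frac{L}{\ln^2\Omega}.
\label{cusp}
\end{equation}
As $\Omega\to\infty$,
\begin{equation}
\rho(\Omega)=\frac{1}{2N\Omega^2}+O(\Omega^{-3}).
\label{tail}
\end{equation}
For a single channel the exponent is positive at every shift:
\begin{equation}
\rho(\Omega)\ge\frac{1}{4(\Omega^2+3)},\qquad N=1.
\label{single}
\end{equation}
We prove Eq.~(\ref{cusp}) by matching lower and upper bounds. We then identify $\rho$ with an eigenvalue, which gives the remaining statements.

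The ICF is first reduced to $S(L)=\langle gg'\rangle$, where $g={\rm tr}\,t^\dagger t$ is the transmittance of one sample. Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_F$ the Frobenius norm. For a Haar unitary $u$, singular value decomposition and concavity of the logarithm give
\begin{equation}
\langle\ln\|A_1uA_2\|_F^2\rangle_u\ge\ln\left(\|A_1\|_F^2\|A_2\|_F^2\right)-c_0,
\label{jensen}
\end{equation}
with $c_0=-\langle\ln|u_{11}|^2\rangle<\infty$. By Jensen's inequality, the average of $II'$ over $u_1,u_2$ then lies between $e^{-4c_0}gg'$ and $gg'$. Since $\langle I\rangle=\langle I'\rangle=\langle g\rangle/N^2$,
\begin{equation}
\ln(1+C)=\ln S-2\ln\langle g\rangle+O(1)
\label{reduce}
\end{equation}
uniformly in $L$, $\Omega$ and $\Delta r$.

Now join two independent segments, with transmission matrices $t_1,t_2$ and facing reflection matrices $r_1,r_2$. The replacement $B\to u^\dagger Bu^*$ in the second segment preserves the joint law at both frequencies, and gives $g=\|t_2u(1-r_1u^Tr_2u)^{-1}t_1\|_F^2$. Following Herman \cite{herman}, replace $u$ by $\zeta u$ inside the inverse. Then $\ln g$ is subharmonic for $|\zeta|\le1$, so its average over the phase of $u$ is at least $\ln\|t_2ut_1\|_F^2$. Equation~(\ref{jensen}) and Jensen's inequality yield
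\begin{equation}
S(L_1+L_2)\ge e^{-2c_0}S(L_1)S(L_2).
\label{super}
\end{equation}
By Fekete's lemma $\lambda=\lim L^{-1}\ln S$ exists, and $S(L)\le e^{2c_0+\lambda L}$ for every $L$.

We next recall some standard facts about a single frequency \cite{helgason}. On solutions with $\psi_-=\psi_+^*$, the transfer matrix $M(z_2,z_1)$ acts on $\mathbb C^N=\mathbb R^{2N}$ as an element of $G={\rm Sp}(2N,\mathbb R)$. The frequency shift is generated by $J$, multiplication by $i$. Put $x(M)=\ln\|\wedge^NM\|-\ln\|\wedge^{N-1}M\|$, the logarithm of the $N$th singular value. Then $\|t\|=1/\cosh x$ and $e^{-2x}\le g\le 4Ne^{-2x}$.

For an initial frame $k\in K={\rm U}(N)$, use the Iwasawa decomposition $M(z,0)k=k(z)R(z)$. The matrix $R$ is upper triangular, with diagonal $(e^{a_1},\dots,e^{a_N},e^{-a_N},\dots,e^{-a_1})$. For any $k$ and any frequency, $a_j=(N+1-j)z+W_j(z)$, and the off-diagonal part of $\circ\,dR\,R^{-1}$ is $\sum_\alpha E_\alpha dW_\alpha$. The $E_\alpha$ are fixed root vectors, and all the $W$ are independent standard Brownian motions. We write $a=a_N$ and $\Gamma=\sum_{j<N}a_j$.

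The Haar average $\Phi_y(M)=\int_Ke^{(y-1)a}dk$ is the spherical function with parameter $(N,\dots,2,y)$. It obeys $\Phi_y=\Phi_{-y}$, whence $\Phi_0^2\le\Phi_1\Phi_{-1}=1$. It also obeys the product formula $\int_K\Phi_y(M_1kM_2)dk=\Phi_y(M_1)\Phi_y(M_2)$. Theorem 3.4 of Ref.~\cite{npp} gives, up to factors bounded above and below on $G$,
\begin{equation}
\Phi_0\asymp(1+x)e^{-x},\qquad \Phi_y\asymp e^{(y-1)x}\quad(0<y\le1).
\label{sph}
\end{equation}
We call the ensemble weighted by $e^{L/2-a(L)}$ {\it tilted}. By Girsanov's theorem this weight is normalized, removes the drift of $a$, and leaves the other Brownian motions unchanged. In particular, $\langle g\rangle\le c\langle\Phi_0\rangle=ce^{-L/2}$.

Both bounds in Eq.~(\ref{cusp}) use one estimate in the tilted ensemble. Let $X$ be large, put $h=\sqrt X$, and take a segment of length $\ell\le2X^4$. Call the diagonal motion {\it regular} if the increments of each $a_j$, with its drift subtracted, are bounded in modulus by $h+(z_2-z_1)/N$ for all $z_1\le z_2$. Regularity has probability tending to one as $X\to\infty$. Given any regular diagonal motion, with conditional probability tending uniformly to one, the matrices $M=M(z_2,z_1)$ all satisfy
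\begin{equation}
\begin{gathered}
\|\wedge^{N-1}M\|=e^{\Gamma(z_2)-\Gamma(z_1)+O(h)},\\
\|\wedge^{N}M\|\le e^{\Gamma(z_2)-\Gamma(z_1)+2(\max a-\min a)+O(h)},\\
\|M\|\le e^{O(h)}\quad\text{if }z_2-z_1\le h .
\end{gathered}
\label{norms}
\end{equation}

To prove this, note that $\wedge^jR$ is triangular, with diagonal entries $\exp\sum_i\kappa_ia_i$ and weights $\kappa_i\in\{0,\pm1\}$. Iteration of its equation therefore terminates. Each entry is a finite sum of iterated integrals over $dW_\alpha$ and $dz$. Each integrand is a constant times a product, over consecutive subintervals, of exponentials of the increments of $\sum_i\kappa_ia_i$, and no weight occurs twice. At a given diagonal motion, the root mean square of such an integral is at most a power of $1+\ell$ times the maximum of its integrand.

If $\kappa_i\ne1$ for some $i<N$, then $\sum_i\kappa_ia_i-\Gamma$ has drift at most $-2$, and regularity bounds its increments above by $2Nh$. The only other weights give $\Gamma$ for $j=N-1$, and $\Gamma\pm a$ for $j=N$. This proves the first two upper bounds in mean square. The third follows with $j=1$, because all increments are then $O(h)$. Chebyshev's inequality with a margin $e^h$ makes the bounds simultaneous for integer $z_1,z_2$. Doob's inequality within unit cells, together with $\|M^{-1}\|=\|M\|$, extends them to all $z_1,z_2$. The lower bound in the first line is a diagonal entry.

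The matrix $\wedge^NR$ also has the entry $e^\Gamma R_{N,N+1}$. For the interval $[z_1,z_2]$, the element $R_{N,N+1}$ is conditionally Gaussian, with variance proportional to $e^{2a(z_1)+2a(z_2)}\int_{z_1}^{z_2}e^{-4a}dz$. Hence for any prescribed pair with $z_2-z_1\ge1$, with tilted probability tending to one,
\begin{equation}
x\big(M(z_2,z_1)\big)\ge a(z_1)+a(z_2)-2\min_{[z_1,z_2]}a-O(h).
\label{tree}
\end{equation}

The lower bound on $S$ comes from samples that contain no resonance narrower than the frequency shift. Fix $0<\epsilon<1$, and let $0\le\Omega\le e^{-2X}$ and $X^4\le\ell\le2X^4$. Require that $|a|\le(1-\epsilon)X/2$ along the whole segment. The tilted probability of this confinement is at least $c\exp[-\pi^2\ell/(2(1-\epsilon)^2X^2)]$. Confinement and regularity are symmetric convex conditions on the centered Brownian paths, so they are positively correlated \cite{royen}. Imposing regularity and Eq.~(\ref{norms}) thus costs only a constant factor.

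On this event, expand in each exterior power
\begin{equation}
M'(\ell,0)=\sum_{n\ge0}\Omega^n\int_{z_1<\dots<z_n}M(\ell,z_n)J\cdots JM(z_1,0)\,d^nz .
\end{equation}
The factors $e^{\Gamma(z_2)-\Gamma(z_1)}$ telescope. In $\wedge^N$ each additional order costs at most $\Omega\ell e^{2(1-\epsilon)X+O(h)}$, which tends to zero. In $\wedge^{N-1}$ the total relative correction is $\Omega\ell e^{O(h)}$, which also tends to zero. Thus $x,x'\le2X$ for large $X$, and $gg'\ge e^{-8X}$. Removing the tilt contributes the factor $e^{a(\ell)-\ell/2}\ge e^{-X-\ell/2}$. The loss $e^{-9X}$ is negligible because $\ell/X^2\ge X^2$. Joining equal segments by Eq.~(\ref{super}) and letting $\epsilon\to0$, we obtain for all $L\ge X^4$
\begin{equation}
\ln S(L)\ge-\frac L2-[1+o(1)]\frac{\pi^2L}{2X^2}.
\label{lower}
\end{equation}
Take $\Omega=0$ and $X=L^{1/4}$, and recall that $\langle g^2\rangle\le N\langle g\rangle\le ce^{-L/2}$. Both $\langle g\rangle$ and $\langle g^2\rangle$ are then $\exp[-L/2+O(\sqrt L)]$, in agreement with Ref.~\cite{mirlin}. This proves Eq.~(\ref{rho}), with $\rho=\lambda+1$ and $\rho(0)=1/2$.

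For the upper bound we set $X=\frac12\ln(1/\Omega)$. We first show that, at given transfer matrices for the first frequency, the second frequency still sees random phases of order $\Omega$. Within a cell of unit length write $M'=e^{\Omega Y}M$. Regard $dB$ as an element of the Lie algebra of $G$, and stop the process when $(M,Y)$ leaves a fixed bounded neighborhood of $(1,0)$. Then
\begin{equation}
dM=dB\circ M,\qquad dY=[\circ\,dB,Y]+[J+O(\Omega)]\,dz,
\end{equation}
with coefficients smooth up to $\Omega=0$. Commutation with $J$ is invertible on the backscattering matrices, and these matrices generate the Lie algebra. H\"ormander's condition \cite{hormander} therefore holds uniformly for small $\Omega\ge0$. The densities of the unstopped paths at the end of the cell are thus locally equicontinuous, and the processes converge as $\Omega\to0$. Consequently these densities have a common positive lower bound on some ball.

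Draw $(M,Y_0)$ uniformly from a smaller concentric ball, and draw $\theta$ independently and uniformly from a small interval about zero. Define $Y$ by $e^{\Omega Y}=e^{\Omega\theta J}e^{\Omega Y_0}$, so that $Y=Y_0+\theta J+O(\Omega)$ together with its derivatives. The resulting pair $(M,Y)$ has a bounded density supported in the ball. The true law of a cell is therefore a mixture that contains this law with a weight $p>0$ independent of $\Omega$. This is the splitting device of Ref.~\cite{nummelin}. In other words, each cell independently ends, with probability $p$, in a {\it phase plate}. The plate has transmission amplitude $e^{i\Omega\theta}$ and acts only at the second frequency. Cells with plates have bounded matrices. Their probability, conditional on all preceding cells, is therefore also bounded below in the ensemble tilted at the second frequency.

Divide the sample into $n$ windows of length $\ell=\lceil\tau X^2\rceil$, where $\tau$ is large and fixed. Call the section between two plates a {\it barrier} if its transmission matrix obeys $\|t'\|\le\Omega^{1+\epsilon}$. This holds if $x'\ge2(1+\epsilon)X+\ln2$. Call a window {\it opaque} if two of its plates enclose a barrier. Let $q$ be the tilted probability that a window is not opaque, maximized over the initial frame.

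In the tilted ensemble $\beta(s)=a'(sX^2)/X$ is a standard Brownian motion. Put $d(s_1,s_2)=\beta(s_1)+\beta(s_2)-2\min_{[s_1,s_2]}\beta$. For each $s$ in a fixed finite grid in $(0,\tau)$, there is a plate within distance $h$ of $sX^2$, with probability tending to one. By Eq.~(\ref{norms}), moving an endpoint to that plate changes $x'$ by $O(h)$. Applying Eq.~(\ref{tree}) and then refining the grid gives
\begin{equation}
\limsup_{\Omega\to0}q\le{\rm Prob}\Big[\max_{[0,\tau]^2}d\le2(1+\epsilon)\Big]
\le\exp\left[-\frac{\pi^2\tau}{2(1+\epsilon)^2}+o(\tau)\right].
\label{q}
\end{equation}

The last inequality is seen as follows. The function $d$ is the distance in the tree coded by $\beta$. A tree of diameter at most $2(1+\epsilon)$ has a center within $1+\epsilon$ of all its points. Move the center to the nearest point $s_0$ of a grid of spacing $\tau^{-2}$. For any fixed $b>1+\epsilon$ the radius remains below $b$, except with probability $O(e^{-c\tau^2})$. By Pitman's theorem \cite{pitman}, $d(s_0,s_0+s)$ and $d(s_0-s,s_0)$ are independent three-dimensional Bessel processes. Such a process stays below $b$ for a time $s$ with probability at most $2\exp[-\pi^2s/(2b^2)]$. Summing over the $O(\tau^3)$ values of $s_0$ proves Eq.~(\ref{q}).

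Since $gg'\le c\Phi_0(M')$, the samples with fewer than $\epsilon n$ opaque windows contribute to $S$ at most
\begin{equation}
ce^{-L/2}\,2^nq^{(1-\epsilon)n}.
\label{few}
\end{equation}

The remaining samples are treated by the fractional moment method of Aizenman and Molchanov \cite{am}. Prescribe $m$ windows and two plates in each, and suppose that each pair encloses a barrier. Condition on all cell variables except the phases of these $2m$ plates. This fixes $g$ and the barriers. The barriers separate $m+1$ cavities. Adding a plate at each end of the sample leaves $\|t'\|$ unchanged, and then every cavity has a plate at both ends.

Build the sample from the left, attaching one cavity and the next barrier at each step. The last step attaches the open lead. Summing the multiple reflections shows that a step multiplies $\|t'\|$ by at most $\|(1-Ur)^{-1}\|$ times the transmission norm of the barrier. Here $U$ is the scattering matrix of the cavity, and the block diagonal contraction $r$ contains the two reflection matrices that face it. If the plates of the cavity have phases $\theta_1,\theta_2$, then $Ur=\zeta A$ with $\zeta=e^{i\Omega(\theta_1+\theta_2)}$. The contraction $A$ depends only on $\theta_1-\theta_2$ and on earlier cavities.

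For each unit vector $\chi$, the function $\chi^\dagger(1-\zeta A)^{-1}\chi$ has positive real part in the unit disk and equals one at the origin. By Kolmogorov's weak-type inequality, its modulus exceeds $s$ on a fraction at most $c/s$ of the unit circle. Polarization gives the same bound for the matrix norm. Hence $\|(1-\zeta A)^{-1}\|>s$ has probability at most $c/(\Omega s)$, and $\langle\|(1-\zeta A)^{-1}\|^{1/2}\rangle\le c\,\Omega^{-1/2}$. Averaging over the cavities from right to left, and using $g'\le N\|t'\|^{1/2}$, we find
\begin{equation}
\langle g'\rangle_\theta\le N\Omega^{(1+\epsilon)m/2}\big(c\,\Omega^{-1/2}\big)^{m+1}.
\end{equation}
There are at most $2^n\ell^{2m}$ ways to prescribe the plates. With $m=\lceil\epsilon n\rceil$, the samples with at least $\epsilon n$ opaque windows therefore contribute at most
\begin{equation}
ce^{-L/2}\,\Omega^{-1/2}\,2^n\big(c\,\ell^2\Omega^{\epsilon/2}\big)^{m}.
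\label{many}
\end{equation}

The factor $\ell^2\Omega^{\epsilon/2}$ vanishes as $\Omega\to0$. Add Eqs.~(\ref{few}) and (\ref{many}), and take the limits $n\to\infty$, $\Omega\to0$, $\tau\to\infty$, $\epsilon\to0$ in this order. The result is $\lambda\le-1/2-[1-o(1)]\pi^2/(2X^2)$. Because $S(L)\le e^{2c_0+\lambda L}$ at every length, this matches Eq.~(\ref{lower}). For $L\ge\ln^5(1/\Omega)$, the error $O(\sqrt L)$ in $\ln\langle g^2\rangle$ is $o(L/X^2)$. Equation~(\ref{cusp}) now follows from Eq.~(\ref{reduce}).

We turn to an arbitrary fixed $\Omega>0$. By the same commutators as above, $(M,M')$ has a smooth density on $G\times G$. By the Stroock--Varadhan support theorem, its support at length $\pi/(4\Omega)$ contains $(e^{\pi J/4},e^{\pi J/2})$. Indeed, a short strong control multiplies both matrices by any prescribed element of $G$, and free propagation supplies the rest. By Krein's strong stability theorem \cite{ys}, all symplectic matrices near these two are conjugate to elements of $K$. Pairs of finite order are thus dense nearby, and the density is positive at one of them. It is then positive at the identity for some length. Since $G\times G$ is connected, it is positive on any given compact set for a suitable length $L_0$.

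Consider the operator $f\mapsto\langle e^{(y-1)a+(y'-1)a'}f(k(L_0),k'(L_0))\rangle$ on continuous functions on $K\times K$. It is compact and analytic in $y,y'$, because $(M,M')$ has a density and finite moments of all orders. It is strictly positive by the preceding paragraph. By the Krein--Rutman theorem, its leading eigenvalue $e^{\Lambda(y,y')L_0}$ is simple and has a positive eigenfunction. Hence $\Lambda$ is analytic and $\langle\Phi_y(M)\Phi_{y'}(M')\rangle\asymp e^{\Lambda(y,y')L}$. The symmetry $\Phi_y=\Phi_{-y}$ makes $\Lambda$ even in each argument.

Equation~(\ref{sph}) gives $\lambda\le\Lambda(0,0)$ at once. It also bounds the contribution of $x>\epsilon L$ to $\langle\Phi_0(M)\Phi_0(M')\rangle$ by a multiple of $\exp[\Lambda(y,0)L-y\epsilon L/2]$. This is negligible for small $y>0$, since $\Lambda(y,0)=\Lambda(0,0)+O(y^2)$. The same holds for $x'$. As $\Phi_0\le1$, the event $x,x'\le\epsilon L$ has probability at least of order $e^{\Lambda(0,0)L}$, so $\lambda\ge\Lambda(0,0)-4\epsilon$. We conclude that
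\begin{equation}
\rho=1+\Lambda(0,0).
\label{eigen}
\end{equation}

The strict inequality $\rho<1/2$ follows from another splitting. Let $\mu$ be a $K$-bi-invariant law with a bounded, compactly supported density and $\gamma=\int\Phi_0\,d\mu<1$. For suitable $L_0$, the law of a step of that length contains $\mu\otimes\mu$ with positive weight. Suppose that $m$ steps are drawn from this component. By the product formula, the conditional average of $\Phi_0(M')$ is at most $\gamma^m$. Thus $\langle\Phi_0(M)\Phi_0(M')\rangle$ is at most $e^{-L/2}$ times the average of $\gamma^m$ in the ensemble tilted at the first frequency. That average decays exponentially, because such steps keep a conditional probability bounded below.

To derive Eq.~(\ref{tail}) we need the generator $H$ of the above operator at $y=y'=0$. Let $T_A$ be the derivative of $f(k)\mapsto e^{-a}f(k(z))$ along the backscattering matrix $A$. Let $A$ run over a real orthonormal basis of the complex symmetric matrices, which has $N(N+1)$ elements. Then $H=\frac12\sum_A(T_A+T'_A)^2+\Omega\partial$, where $\partial$ generates the overall phase of $k'$. Let $\nabla^2$ be the Laplacian of $K$. The Casimir operator $\sum_AT_A^2-\nabla^2$ is a scalar in this induced representation, and it equals $-1$ because $\langle e^{-a}\rangle=e^{-L/2}$. Hence
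\begin{equation}
H+1=H_0+V+\Omega\partial,\qquad H_0=\tfrac12(\nabla^2+\nabla'^2),\qquad V=\sum_AT_AT'_A .
\end{equation}
Let $v,v'$ be the last columns of $k,k'$, and put $w=(v^\dagger v')^2$. We have $T_A1=-{\rm Re}\,v^\dagger Av^*$, so $V1={\rm Re}\,w$. Also $\partial w=2iw$ and $H_0w=-2(N+1)w$, the latter being the Casimir value for symmetric tensors of rank two. Finally, $V=V_++V_-$ with $[\partial,V_\pm]=\pm2iV_\pm$.

We seek $f=1+f_1/\Omega+f_2/\Omega^2+f_3/\Omega^3$ such that $(H+1)f=\rho_2f/\Omega^2+O(\Omega^{-3})$. This requires
\begin{equation}
\partial f_1=-V1,\qquad\partial f_2=-(H_0+V)f_1,\qquad\partial f_3=\rho_2-(H_0+V)f_2 .
\end{equation}
Each equation is solvable when its right side has zero average over the phase of $k'$. The first gives $f_1=\frac i2(V_+-V_-)1=-\frac12{\rm Im}\,w$. The second requires $[V_-,V_+]1=0$. This holds because $T_{A_1}T_{A_2}1=T_{A_2}T_{A_1}1$: the commutator is a generator of $K$ and annihilates constants. Thus $f_2$ is $\frac12(N+1){\rm Re}\,w$, plus fourth harmonics of the phase, plus an arbitrary phase-independent term.

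Since $H_0$ is invertible on functions of zero mean, this last term can be chosen to make the third equation solvable, provided that $\rho_2=\iint Vf_2\,dk\,dk'$. The symmetric form $\int T_{A_1}T_{A_2}1\,dk$ is invariant under $K$ and has trace $-1$. By irreducibility it equals $-\delta_{A_1A_2}/[N(N+1)]$. Therefore
\begin{equation}
\rho_2=\frac{N+1}{2}\iint V^21\,dk\,dk'=\frac{N+1}{2}\,\frac{1}{N(N+1)}=\frac1{2N}.
\end{equation}
For large $\Omega$ the function $f$ is smooth and positive. The leading eigenvalue of $H$ then lies between the minimum and the maximum of $Hf/f$. Together with Eq.~(\ref{eigen}), this proves Eq.~(\ref{tail}).

For $N=1$ the positive eigenfunction $f$ is smooth by hypoellipticity. By uniqueness it depends only on $\phi=\arg w$. The $T_A$ are now antisymmetric, because $e^{-2a}$ is the Jacobian of the map $k\mapsto k(z)$. The noise in $\phi$ has variance $8\sigma\,dz$, where $\sigma=1-\cos\phi$. Together with $(H+1)1=\cos\phi$, these facts fix the eigenvalue equation:
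\begin{equation}
4\partial_\phi(\sigma\partial_\phi f)+2\Omega\,\partial_\phi f+f\cos\phi=\rho f .
\end{equation}
Divide by $f$, put $\eta=\partial_\phi\ln f$, and denote the average over $\phi$ by a bar. Averaging with the weights $1$ and $\sigma$ gives
\begin{equation}
\rho=4\,\overline{\sigma\eta^2},\qquad
\rho+\tfrac12=4\,\overline{\sigma^2\eta^2}+\overline{\sigma\eta\,(2\Omega-4\sin\phi)} .
\end{equation}
By $\sigma\le2$ and the Cauchy--Schwarz inequality, the last right side is at most $2\rho+[\rho(\Omega^2+2)]^{1/2}$. Hence $(\frac12-\rho)^2\le\rho(\Omega^2+2)$, which implies Eq.~(\ref{single}).

These results determine the fate of the broadening reported in Ref.~\cite{chang}. Hold $\Delta\nu/\delta\nu>0$ fixed, as in Fig.~4 of that work, so that $\ln(1/\Omega)\simeq2\ln L$. By Eq.~(\ref{cusp}), $C$ grows as $e^{L/2+o(L)}$, whereas $|C_E|\le1$. Restoring the units of length,
\begin{equation}
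\frac{C(\Delta\nu)-|C_E(\Delta\nu)|^2}{C(0)-|C_E(0)|^2}
=\exp\left\{-\left[\frac{\pi^2}{2}+o(1)\right]\frac{L/\xi}{\ln^2(L/\xi)}\right\}.
\end{equation}
The normalized long-range correlation thus becomes arbitrarily narrow on the scale $\delta\nu$, although its absolute value diverges. Within this model, the broadening cannot persist in long samples.

In conclusion, we have obtained the growth rate of the two-frequency ICF of localized light, with exact asymptotic forms at small and large shifts for every number of channels. The cusp at small shifts arises from samples whose internal resonances are all broader than the shift. The results concern the lossless model (\ref{model}) at $L\gg\xi$, and our error terms are not uniform in $N$. They do not give the line shape at $\langle g\rangle\sim1$. For $N>1$ we have proved $\rho>0$ at small and at large shifts, and its sign at intermediate shifts remains open.

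\end{document}
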